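\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\title{Existence of instantons on \\ toric noncommutative four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
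\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove the analogue of Taubes' existence theorem for toric noncommutative manifolds. Let $M$ be any closed oriented Riemannian four-manifold with an isometric action of a two-torus. For irrational $\theta$, every nonzero finite projective module over $C^\infty(M_\theta)$, even of rank one, can be modified, keeping its rank and raising its topological charge, so as to carry an irreducible and unobstructed instanton. For non-integral rational $\theta$ the same holds in rank at least two. If the action is not locally free, the first Chern class is unchanged and the charge can be raised by any sufficiently large integer. The construction inserts many small instantons along the free orbits. This creates a large spectral gap, and the self-duality equations are then solved by means of operator valued estimates.
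\end{abstract}

\tableofcontents

\section{Introduction}

The first question about the self-duality equations on a four-manifold is whether they have any solutions. On the round sphere this is settled by explicit formul{\ae} \cite{ADHM78}. For an arbitrary closed oriented Riemannian four-manifold it is settled by the theorem of Taubes \cite{T82,T84}: irreducible instantons exist once the topological charge is large enough.

A manifold $M$ with an isometric torus action can be deformed to a noncommutative manifold $M_\theta$ \cite{CL01,CD02}. Landi and van Suijlekom \cite{LS07} developed Yang--Mills theory on these spaces and computed the infinitesimal deformations of the basic instanton on $S^4_\theta$. They ended by observing that, on any other $M_\theta$, their analysis needs an instanton to start from. Later work on moduli spaces has left this point open. Takai \cite{Ta06} assumes that instantons exist, and Brain, Landi and van Suijlekom \cite{BLS12} show that the moduli spaces they study are either empty or smooth. The examples known to us come from explicit constructions on special geometries, such as spheres \cite{CL01,BL09,BS10} and flat tori \cite{CR87}, or from classical instantons that are invariant under the torus. A classical instanton without this symmetry has no canonical deformation, so that Taubes' theorem does not transfer to $M_\theta$.

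In this paper we solve the existence problem for every four-manifold with a two-torus action and every invariant metric. Let $\theta$ be irrational and let $\E$ be any nonzero finite projective module over $C^\infty(M_\theta)$. We show that modifications of $\E$ on sets of small volume give modules of the same rank, and of arbitrarily large charge, which carry irreducible and unobstructed instantons (Theorem~\ref{thm:main}). If the action is not locally free, for instance if $M$ is simply connected, the first Chern class is preserved and the charge can be raised by every large integer (Theorem~\ref{thm:all}). For such actions there are thus solutions of $*F=F$ of every rank $r\geq1$ and every large charge. For non-integral rational $\theta$ the same results hold in rank at least two. As usual for unitary groups, an instanton is in general allowed to have a harmonic scalar antiself-dual curvature, fixed by the first Chern class; Remark~\ref{rem:proj} shows that this cannot be avoided. The statement in rank one has no classical counterpart. It is a curved and compact relative of the $U(1)$ instantons of Nekrasov and Schwarz \cite{NS98}; nontrivial modules of rank one over $S^4_\theta$ were found by Peterka \cite{Pe12}.

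Two features of $M_\theta$ prevent one from repeating the classical proof. A free orbit is deformed to a noncommutative torus, which has no points at which to insert an instanton. Moreover, for irrational $\theta$ the fibres of the endomorphism algebra are infinite dimensional, so that pointwise norms are not controlled by traces. We meet the first difficulty with an almost commutative, almost central subalgebra of the noncommutative torus, in the spirit of \cite{BKR92}, and we insert a whole lattice of instantons at a time. We meet the second with a version of Taubes' iteration \cite{T84,T89} in which bounds are operator inequalities. Finally, we do not cancel the obstructions one by one. We insert so many instantons that the Laplacian on trace-free endomorphisms acquires a large spectral gap, as in the crushed ice problem \cite{RT75}, and then no obstruction is left. Dense families of instantons occur classically in \cite{T84,T89,Do93}, and gluing is used to make a connection nondegenerate in \cite{MT13}.

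The paper is arranged as follows. Section~\ref{sec:gauge} fixes the setting. Section~\ref{sec:pert} gives a criterion for an approximate solution to be close to an instanton. Section~\ref{sec:blocks} prepares the ingredients of the approximate solutions, which are assembled in Section~\ref{sec:constr}, where the existence theorem is proved. Section~\ref{sec:all} obtains all large charges. The appendix contains the linear elliptic theory and recalls the Chern character of a noncommutative torus.

\section{Gauge theory on $M_\theta$}\label{sec:gauge}

We begin with the fixed point description of $M_\theta$ from \cite{CD02}, and put the gauge theory of \cite{LS07} in a form suited to estimates.

\subsection{Forms and traces}

Throughout, $M$ is a closed connected oriented Riemannian four-manifold with an effective isometric action of $\T^2=\R^2/\Z^2$. No spin structure is needed. Let $B$ be the $C^*$-algebra of the noncommutative torus. It is generated by unitaries $W_m$, $m\in\Z^2$, and carries an action $\beta$ of $\T^2$, with
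\[
W_mW_{m'}=e^{\pi i\theta(m_1m_2'-m_2m_1')}W_{m+m'},\qquad \beta_t(W_m)=e^{2\pi i m\cdot t}W_m .
\]
We write $\delta=(\delta_1,\delta_2)$ for the generators of $\beta$ and $B^\infty$ for the smooth subalgebra. The calculus $\Omega(M_\theta)$ consists of the smooth $B$-valued forms $u$ on $M$ with $t^*u=\beta_t u$ for all $t\in\T^2$. All $B$-valued objects on $M$ will be equivariant in this sense. The differential and the Hodge operator are those of $M$. The quantization map is $L_\theta(f)=\sum_m f_mW_m$, where $f_m$ is the component of weight $m$ of an ordinary form $f$.

Let $\tau$ be the invariant trace on $B$, and let $\tr$ be the centre valued trace: $\tr W_m=W_m$ if $\theta m\in\Z^2$, and $\tr W_m=0$ otherwise. The two agree for irrational $\theta$. Both are extended to matrices by summing the diagonal. We distinguish the $C^*$-norm $\|b\|$ from the Hilbert norm $|b|=\tau(b^*b)^{1/2}$, and put
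\[
\|u\|_\infty=\sup_M\|u(x)\|,\qquad \|u\|_2^2=\int_M|u|^2 .
\]

\subsection{Connections and instantons}

A Hermitian module with a compatible connection will be described by a \emph{pair} $(e,A)$. Here $e\in M_n(C^\infty(M_\theta))$ is a projection and $A\in M_n(\Omega^1(M_\theta))$ is skew-adjoint, with
\[
\dd e+[A,e]=0 .
\]
The module is $\E=e\,C^\infty(M_\theta)^n$, the connection is the restriction of $\dd+A$, and the curvature is $F=e(\dd A+A^2)$. Every compatible connection arises in this way. Indeed, for any projection $e$ and any skew-adjoint $\tilde A$, the form
\begin{equation}\label{eq:compress}
A=\tilde A+[e,De],\qquad D=\dd+[\tilde A,\,\cdot\,],
\end{equation}
makes $(e,A)$ a pair. Its connection is $e(\dd+\tilde A)$ and its curvature is $e(\dd\tilde A+\tilde A^2)e+e\,De\,De$. We enlarge $n$ freely by adding zeros.

Endomorphism valued forms are the elements of $eM_n(\Omega(M_\theta))e$. On them we have the exterior derivative $\dd_A=\dd+[A,\,\cdot\,]$ and the covariant derivative $\nabla$, formed with the Levi-Civita connection. The function $\tr e$ is constant and equivariant, hence a number $r$, the \emph{rank}; it need not be an integer. The trace-free part of $u$ is $u^0=u-r^{-1}(\tr u)e$. The first Chern class and the topological charge are
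\[
c_1(e)=\Big[\frac{i}{2\pi}\tau(F)\Big]\in H^2(M;\R),\qquad k(e)=-\frac1{8\pi^2}\int_M\tau(F\wedge F).
\]
They do not depend on the connection. Our standing hypothesis is
\begin{equation}\tag{H}
\theta\notin\mathbb{Q}\ \text{ and }\ r>0,\qquad\text{or}\qquad \theta\in\mathbb{Q}\setminus\Z\ \text{ and }\ r\geq2 .
\end{equation}

\begin{defn}
Let $\gamma$ be the harmonic form in the class of $\tau(F)$. The pair $(e,A)$ is an \emph{instanton} if the antiself-dual part of its curvature is $F_-=r^{-1}\gamma_-e$.
\end{defn}

If $c_1(e)$ is represented by a self-dual harmonic form, in particular if it vanishes, this is the equation $*F=F$. In all cases instantons are absolute minima of the Yang--Mills functional, because
\[
\|F\|_2^2=8\pi^2k(e)+2\|F_-\|_2^2\geq 8\pi^2k(e)+2r^{-1}\|\gamma_-\|_2^2 .
\]
Only the trace-free part of the equation is nonlinear.

\begin{lma}\label{lma:central}
If $F^0_-=0$, there is a central one-form $\alpha$ such that $(e,A-\alpha e)$ is an instanton. The operator $\nabla$ on endomorphisms is unchanged.
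\end{lma}
\begin{proof}
The form $\tr F$ is closed and central. Applying the Green operator of $M$ to it gives $\tr F=\gamma'+r\,\dd\alpha$, with $\gamma'$ harmonic and $\alpha$ central, skew-adjoint and equivariant. Harmonic forms on $M$ are invariant, so the equivariant form $\gamma'$ is scalar and equals $\gamma$. The new curvature is $F-(\dd\alpha)e$.
\end{proof}

\subsection{The Laplacian on endomorphisms}

The bundle $\C\oplus\Lambda^2_{-,\C}$ is a bundle of $2\times2$ matrix algebras; locally it is the endomorphism bundle of the negative spinors. Let $\fC$ be the $C^*$-algebra of continuous equivariant sections of its tensor product with $eM_n(B)e$. It contains the endomorphisms of $\E$, and hence the invariant scalar functions. Real antiself-dual forms are skew-adjoint matrices, so that skew-Hermitian endomorphism valued antiself-dual forms are \emph{self-adjoint} elements of $\fC$. The trace-free ones make up a real Banach space $\fX\subset\fC$. We extend $\tau$ to $\fC$ by the normalized trace on the matrix factor.

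Let $\Delta=\nabla^*\nabla$. For smooth $u\in\fX$ the Weitzenb\"ock formula reads
\begin{equation}\label{eq:weitz}
2(\dd_A\dd_A^*u)_-=\Delta u+\cR u+\cF u .
\end{equation}
Here $\cR$ is made from the curvature of $M$, and $\cF u$ from commutators of the components of $F^0_-$ with those of $u$. We fix $\mu_0\geq1$, depending only on $M$, which bounds $\cR$ in both the norms $\|\cdot\|_\infty$ and $\|\cdot\|_2$.

\begin{defn}
The \emph{gap} $\Lambda(e,A)$ is the infimum of $\|\nabla u\|_2^2/\|u\|_2^2$ over nonzero smooth trace-free $u\in\fC$. An instanton is \emph{regular} if $\dd_A$ is injective on trace-free endomorphisms and $\dd_A^*$ is injective on trace-free antiself-dual forms.
\end{defn}

Regularity says that the instanton is irreducible and unobstructed, that is, $h^0=h^2=0$ for the trace-free self-dual complex of \cite{AHS78,LS07}. By \eqref{eq:weitz}, an instanton with $\Lambda>\mu_0$ is regular.

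We denote by $\partial$ the Levi-Civita derivative, with no term in $A$. The following facts are proved in the appendix. The constants depend only on $M$ and its action.

\begin{lma}\label{lma:elliptic}
\begin{itemize}
\item[(a)] For $s>0$, the operator $s+\Delta$ is bijective on smooth elements of $\fC$. Its inverse $G_s$ extends to a positive map of $\fC$ of norm $1/s$. It maps $C^0$ to $C^{1,1/2}$ and $C^{i,1/2}$ to $C^{i+2,1/2}$.
\item[(b)] Suppose that $\ell\leq1$ and
\begin{equation}\label{eq:scale}
\|A\|_\infty\leq\ell^{-1},\qquad \|\partial A\|_\infty\leq\ell^{-2}.
\end{equation}
Then $\|\partial u\|_\infty+\|\nabla u\|_\infty\leq C(\ell^{-1}\|u\|_\infty+\ell\|\Delta u\|_\infty)$.
\item[(c)] For $\varrho\geq1$ one has $\|u\|_\infty\leq C\varrho^3\|u\|_2+C\varrho^{-1}(\|u\|_\infty+\|\partial u\|_\infty)$.
\end{itemize}
\end{lma}

\section{From approximate to exact instantons}\label{sec:pert}

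Following Taubes, we look for a solution of the form $A+\dd_A^*u$, and measure errors by means of the Green operator. The pointwise operator norm of $\nabla u$ is not controlled by a Bochner formula, so we keep its square as an operator. The price is a logarithm.

\subsection{Operator valued estimates}

Fix a pair satisfying \eqref{eq:scale} with $\ell\leq1/3$, and a number $\mu$ with $1\leq\mu\leq\ell^{-2}$. For self-adjoint $f\in\fC$ define
\[
N(f)=\inf\big\{\|G_\mu w\|_\infty+\ell^2\|w\|_\infty:\ w\in\fC,\ -w\leq f\leq w\big\}.
\]
This is a norm, and
\begin{equation}\label{eq:N}
\ell^2\|f\|_\infty\leq N(f)\leq2\mu^{-1}\|f\|_\infty,\qquad \|G_\mu f\|_\infty\leq N(f).
\end{equation}
For self-adjoint $u$ put $\Gamma(u)=\sum_i(\nabla_iu)^2\geq0$, the sum being over an orthonormal frame.

\begin{prop}\label{prop:quad}
For smooth self-adjoint $f,v\in\fC$ and smooth $w\geq0$,
\begin{align}
N(\Gamma(G_\mu f))&\leq C(\log\ell)^2N(f)^2,\label{eq:quad}\\
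\int_M\tau(wv^2)&\leq C(\log\ell)^2N(w)\big(\|\nabla v\|_2^2+\mu\|v\|_2^2\big).\label{eq:form}
\end{align}
\end{prop}
\begin{proof}
Suppose $-w\leq g\leq w$ with $g$ smooth. Then $g^2\leq\|w\|_\infty w$. Indeed, for invertible $w$ one has $g=w^{1/2}cw^{1/2}$ with $\|c\|_\infty\leq1$, and the general case follows by a limit. Let $s\geq\mu$ and $v=G_sg$. From $\Delta(v^2)=v\Delta v+(\Delta v)v-2\Gamma(v)$ and $vg+gv\leq sv^2+s^{-1}g^2$ we get
\[
2\Gamma(v)=vg+gv-2sv^2-\Delta(v^2)\leq s^{-1}\|w\|_\infty w-(\mu+\Delta)(v^2).
\]
Since $G_\mu$ is positive, it follows that
\begin{equation}\label{eq:onescale}
2\|G_\mu\Gamma(G_sg)\|_\infty\leq s^{-1}\|w\|_\infty\|G_\mu w\|_\infty .
\end{equation}

Now let $-w\leq f\leq w$ and $a=\|G_\mu w\|_\infty+\ell^2\|w\|_\infty$. Put $s_i=2^i\mu$, and let $m$ be the least index with $s_m\geq\ell^{-2}$, so that $m+1\leq C|\log\ell|$. The resolvent identity gives
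\[
u:=G_\mu f=G_{s_m}f+\sum_{i<m}G_{s_{i+1}}(s_iG_{s_i}f).
\]
The element $s_iG_{s_i}f$ lies between $\pm w_i$, where $w_i=s_iG_{s_i}w$. As $0\leq G_{s_i}w\leq G_\mu w$, both $s_{i+1}^{-1}\|w_i\|_\infty$ and $\|G_\mu w_i\|_\infty$ are at most $a$. By \eqref{eq:onescale}, each of the $m+1$ summands $u_i$ of $u$ satisfies $\|G_\mu\Gamma(u_i)\|_\infty\leq a^2$. The square is operator convex, so $\Gamma(u)\leq(m+1)\sum_i\Gamma(u_i)$ and $\|G_\mu\Gamma(u)\|_\infty\leq(m+1)^2a^2$. Finally, $\|u\|_\infty+\ell^2\|\Delta u\|_\infty\leq3a$, and Lemma~\ref{lma:elliptic}(b) gives $\ell^2\|\Gamma(u)\|_\infty\leq Ca^2$. This proves \eqref{eq:quad}.

Write $E=\|\nabla v\|_2^2+\mu\|v\|_2^2$, and let $b$ be the best constant in $\int\tau(wv^2)\leq bN(w)E$, over all smooth $w\geq0$ and $v=v^*$. It is finite by \eqref{eq:N}. With $\phi=G_\mu w$, integration by parts and \eqref{eq:quad} give
\begin{align*}
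\int\tau(wv^2)&\leq2\|\nabla v\|_2\Big(\int\tau(\Gamma(\phi)v^2)\Big)^{1/2}+\mu\|\phi\|_\infty\|v\|_2^2\\
&\leq\big(C|\log\ell|\sqrt b+1\big)N(w)E .
\end{align*}
Hence $b\leq C(\log\ell)^2$.
\end{proof}

\subsection{The perturbation theorem}

The hypothesis on the gap is a Hilbert space condition, and it has to be converted into a bound in operator norm. The integer $\nu$ below counts the steps that this takes.

\begin{thm}\label{thm:pert}
There are constants $\ell_0,c_0,C>0$, depending only on $M$, its action and $r$, with the following property. Let $(e,A)$ be a pair of rank $r$ satisfying \eqref{eq:scale} with $\ell\leq\ell_0$, and let $\mu_0\leq\mu\leq\ell^{-2}$. Let $w$ be a continuous invariant scalar function with $\|F^0_-(x)\|\leq w(x)$, and put $\varepsilon=\|G_\mu w\|_\infty+\ell^2\|w\|_\infty$. Suppose that, for some integer $\nu\geq1$,
\begin{equation}\label{eq:hyp}
\Lambda(e,A)\geq16\mu\,\ell^{-4/\nu},\qquad 4^\nu(\log\ell)^2\varepsilon\leq c_0 .
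\end{equation}
Then there is a smooth trace-free skew-Hermitian endomorphism valued one-form $b$ such that the curvature of $(e,A+b)$ satisfies $F^0_-=0$, and
\[
\Lambda(e,A+b)\geq\tfrac12\Lambda(e,A),\qquad \|b\|_2^2\leq C\mu\,4^\nu(\log\ell)^2\varepsilon^2 .
\]
\end{thm}
\begin{proof}
We take $b=\dd_A^*G_\mu f$ with $f\in\fX$. Put $S=(\mu-\cR)G_\mu$ and $q(f)=2(b\wedge b)_-$. The components of $b\wedge b$ are commutators, so $q(f)\in\fX$. By \eqref{eq:weitz} the equation to be solved is
\begin{equation}\label{eq:fix}
(1-S)f+2F^0_-+\cF G_\mu f+q(f)=0 .
\end{equation}

We first invert $1-S$. Write $\Lambda=\Lambda(e,A)$. On $\fX$, the operator $S$ has norm at most $2$ for $\|\cdot\|_\infty$, and at most $2\mu/\Lambda$ for $\|\cdot\|_2$. Apply Lemma~\ref{lma:elliptic}(b) and (c) to $\mu G_\mu f$, with $\varrho$ a large fixed multiple of $2^\nu/\ell$. The result is
\[
\|Sf\|_\infty\leq2^{-\nu-2}\|f\|_\infty+C8^\nu\ell^{-3}\|f\|_2 .
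\]
Replacing $f$ by $S^\nu f$, and using $\|f\|_2\leq C\|f\|_\infty$ and \eqref{eq:hyp}, we find
\[
\|S^{\nu+1}f\|_\infty\leq\big(\tfrac14+C\ell^{-3}(16\mu/\Lambda)^\nu\big)\|f\|_\infty\leq\big(\tfrac14+C\ell\big)\|f\|_\infty\leq\tfrac12\|f\|_\infty .
\]
So $(1-S)^{-1}$ has norm at most $2^{\nu+2}$ for $\|\cdot\|_\infty$. Now $(1-S)^{-1}f=f+(1-S)^{-1}Sf$ and $\|Sf\|_\infty\leq2\mu N(f)$. By \eqref{eq:N}, its norm for $N$ is at most $2^{\nu+5}$.

Next we estimate the other terms. Let $u=G_\mu f=\sum_a\varsigma_a\otimes u_a$, where the $\varsigma_a$ form a local orthonormal frame of $\Lambda^2_-$. The partial trace of $\Gamma(u)$ over the matrix factor is a constant multiple of
\[
\bar\Gamma=\sum_{i,a}(\nabla_iu)_a^*(\nabla_iu)_a .
\]
The partial trace is positive and commutes with $G_\mu$, so \eqref{eq:quad} holds for $\bar\Gamma$ as well. The components $b_i$ of $b$ are linear combinations of the $(\nabla_iu)_a$, and $\pm\sqrt{-1}\,[b_i,b_j]\leq b_i^*b_i+b_j^*b_j$. Therefore
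\[
\sum_ib_i^*b_i\leq C\bar\Gamma,\qquad \pm q(f)\leq C\bar\Gamma,\qquad N(q(f))\leq C(\log\ell)^2N(f)^2 .
\]
The last bound extends from smooth $f$ to all of $\fX$ by continuity, and to the associated bilinear map by polarization. Since $w$ is scalar, we also have $N(F^0_-)\leq\varepsilon$ and $N(\cF G_\mu f)\leq C\varepsilon N(f)$.

It follows that, for small $c_0$, the map
\[
f\mapsto-(1-S)^{-1}\big(2F^0_-+\cF G_\mu f+q(f)\big)
\]
is a contraction of the ball $N(f)\leq2^{\nu+7}\varepsilon$ in $\fX$. Its fixed point solves \eqref{eq:fix}. The equation expresses $f$ through $G_\mu f$ and its first derivatives, so $f$ is smooth by Lemma~\ref{lma:elliptic}(a).

The bound on $\|b\|_2$ follows from $\int\tau(\bar\Gamma)=\mu\int\tau(G_\mu\bar\Gamma)$. Lastly, let $v\in\fC$ be smooth, self-adjoint and trace-free. By \eqref{eq:form} and $\Lambda\geq\mu$,
\[
\|[b,v]\|_2^2\leq C\int\tau(\bar\Gamma v^2)\leq C(\log\ell)^44^\nu\varepsilon^2\|\nabla v\|_2^2\leq Cc_0^2\|\nabla v\|_2^2 .
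\]
The gap can be computed on self-adjoint elements, so it is at most halved if $c_0$ is small.
\end{proof}

\section{Ingredients of the construction}\label{sec:blocks}

We need an instanton to insert, copies of $M_2(\C)$ in which to insert it, and a replacement for the points of a noncommutative torus.

\subsection{An instanton with fast decay}

Inserting an instanton of size $\lambda$ normally makes an error of order $\lambda^2$, which is also the order of its contribution to the gap. We use one for which the error is of order $\lambda^3$. Let $P_0=\diag(1,1,0,0)$, and let $\omega$ be the radial pull-back to $\R^4\setminus\{0\}$ of the volume form of $S^3$, with total volume one.

\begin{lma}\label{lma:neutral}
There are a smooth rank two projection $P:\R^4\to M_4(\C)$ and a smooth $u(4)$-valued one-form $a$, with $\dd P+[a,P]=0$, having the following properties.
\begin{itemize}
\item[(i)] The induced connection on $V=\operatorname{im}P$ is a self-dual $SU(2)$ connection of charge $8$.
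\item[(ii)] For $|x|\geq1$ one has $P=P_0$, $a=P_0aP_0$ and $\partial^ia=O(|x|^{-4-i})$ for all $i$.
\item[(iii)] Let $V'$ be one of $V$, $V^*$ and $\End^0V$, and let $v$ be a constant section of $V'$ over $|x|\geq1$. There is a smooth $V'$-valued three-form $\zeta$ on $\R^4$ with $\dd_a\zeta=0$ and $\partial^i(\zeta-\omega v)=O(|x|^{-6-i})$ for all $i$.
\end{itemize}
\end{lma}
\begin{proof}
We use the 't~Hooft solutions \cite{JNR77,At79}. For $\phi=1+\sum_i|x-x_i|^{-2}$ with distinct poles, a connection form that is linear in $\dd\log\phi$ defines a smooth self-dual $SU(2)$ connection on $S^4$, whose charge is the number of poles. Take as poles the four coordinate unit vectors and their negatives. By symmetry, the gradient of $\phi$ vanishes at the origin and its Hessian there is scalar. As $\phi$ is harmonic, the Hessian is zero. So the curvature vanishes at the origin.

Move this point to infinity by an orientation preserving conformal map, and take the radial gauge centred there. The connection form vanishes to second order at that point, which gives the decay in (ii). Using this trivialization and one over a ball, embed the bundle isometrically in a trivial bundle of rank four, with $P=P_0$ for $|x|\geq1$. Then \eqref{eq:compress} provides $a$.

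A parallel section of $V'$ would split $V$ over $S^4$ into line bundles, which are trivial; this is impossible as the charge is not zero. By Hodge theory, $\dd_a$ is therefore onto the $V'$-valued four-forms on $S^4$. In the radial gauge $a\wedge\omega=0$, since both factors are annihilated by the radial vector field. Let $\chi$ vanish for $|x|\leq1$ and equal $1$ for $|x|\geq2$. Solve $\dd_a\zeta'=\dd\chi\wedge\omega v$ on $S^4$, and put $\zeta=\chi\omega v-\zeta'$. A smooth three-form on $S^4$ has the stated decay in the coordinate $x$.
\end{proof}

\subsection{Matrix units on an orbit}

Write $\|\cdot\|_\Z$ for the distance to the nearest integer. We call a positive integer $Q$ \emph{admissible} if $\|m\theta\|_\Z\geq1/2Q$ whenever $0<m<Q$ and $m\theta\notin\Z$. There are infinitely many such $Q$. For irrational $\theta$ the denominators of the convergents are admissible, and for rational $\theta$ all large integers are.

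\begin{lma}\label{lma:units}
Let $(e,A)$ satisfy {\rm(H)}. There are constants $J$ and $C$ and, for each $x\in M$, nonzero $*$-homomorphisms $\pi_1,\dots,\pi_J$ from $M_2(\C)$ to $\cB_x=e(x)M_n(B^\infty)e(x)$ such that
\begin{equation}\label{eq:orbit}
|u^0|\leq CQ\com(u)+CQ^{-1}(|u|+|\delta u|),\qquad \com(u):=\max_{j,\sigma}\big|[\pi_j(\sigma),u]\big|,
\end{equation}
for all $u\in\cB_x$ and all admissible $Q$. Here $\sigma$ runs over the Pauli matrices. The images of the matrix units are bounded in $M_n(B^\infty)$ uniformly in $x$, and their traces do not depend on $x$.
\end{lma}
\begin{proof}
Parallel transport for $\dd+A$ along shortest geodesics conjugates the projections $e(x)$ to one another, by unitaries that are bounded in $M_n(B^\infty)$. So it is enough to treat one point. Write $\pp=e(x)$ and $\cB=\cB_x$.

There is at least one nonzero $*$-homomorphism $\pi:M_2(\C)\to\cB$. For irrational $\theta$, there are nonzero projections of arbitrarily small trace, and any projection is equivalent to a subprojection of any projection of larger trace \cite{Ri81,Ri83}. These can be taken smooth by holomorphic functional calculus. For $\theta$ with denominator $q$, the algebra $\cB$ consists of the smooth endomorphisms of a vector bundle of rank $qr\geq4$ over a two-torus \cite{Ri83}, and this bundle has two orthonormal sections. In both cases every nonzero projection is full. In particular $\cB f\cB=\cB$, where $f=\pi(e_{11})$.

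We claim that the algebra $\mathcal C$ generated by the images of all such homomorphisms is $\cB$. If $g$ is unitary in $f\cB f$ and $g'=g+\pp-f$, then $g=g'\pi(e_{12})g'^*\pi(e_{21})$. Hence $f\cB f\subset\mathcal C$. If $g$ is a unitary of $\cB$ close to $\pp$, then $gfg^*f\in\mathcal C$ and $fg^*f$ is invertible in $f\cB f$, so that $gf\in\mathcal C$. Such unitaries span $\cB$. Thus $\cB f\subset\mathcal C$, and the claim follows by taking adjoints and products.

Since $\pp$ is full, there are finitely many $y_i\in\pp(B^\infty)^n$ with $\sum_iy_i^*y_i=1$. Let $\mathcal Y$ consist of the columns of $\pp$ and the elements $y_iW$, where $W$ is $W_{(1,0)}$ or $W_{(0,1)}$. Choose $\pi_1,\dots,\pi_J$ whose images generate an algebra containing all the $yy_i^*$ with $y\in\mathcal Y$. For $u\in\cB$ put $\tilde u=\sum_iy_i^*uy_i\in B^\infty$. Then
\[
uy-y\tilde u=\sum_i[u,yy_i^*]y_i,\qquad [\tilde u,W]=\sum_iy_i^*(uy_iW-y_iW\tilde u).
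\]
By the Leibniz rule for commutators, both have Hilbert norm at most $C\com(u)$.

Now expand $\tilde u$ in the $W_m$. The noncentral terms with $\max_i|m_i|<Q$ have total norm at most $CQ\com(u)$, because $Q$ is admissible. The terms with $\max_i|m_i|\geq Q$ have total norm at most $Q^{-1}|\delta\tilde u|$. So $|\tilde u-\tr\tilde u|$ is bounded by the right hand side of \eqref{eq:orbit}. Letting $y$ run over the columns of $\pp$ gives the same bound for $|u-(\tr\tilde u)\pp|$, and this is at least $|u^0|$.
\end{proof}

\subsection{An almost commutative subalgebra}

If $K\theta$ and $K^2\theta/2$ are close to integers, the elements $W_{Km}$ almost commute with each other and with any given smooth element. We need this with a polynomial rate.

\begin{lma}\label{lma:K}
For every large integer $R$ there is an integer $K$ with
\[
R\leq K\leq R^8,\qquad \|K\theta\|_\Z\leq R^{-1},\qquad \|K^2\theta/2\|_\Z\leq R^{-1}.
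\]
\end{lma}
\begin{proof}
Heilbronn's theorem \cite{He48} states that $\min_{1\leq c\leq X}\|c^2\alpha\|_\Z\leq C_\epsilon X^{-1/2+\epsilon}$, uniformly in $\alpha\in\R$. Choose $1\leq b\leq R^4$ with $\|bR\theta\|_\Z\leq R^{-4}$ by Dirichlet's theorem. Then choose $1\leq c\leq R^3$ with $\|c^2(bR)^2\theta/2\|_\Z\leq R^{-1}$, and put $K=bcR$.
\end{proof}

Let $\varphi(Y,s)=\sum_m\varphi_m(Y)e^{2\pi im\cdot s}$ be a smooth function on $\R^2\times\T^2$ whose values are matrices over $B^\infty$. It is not assumed to be equivariant. We define an equivariant function on $\R^2\times\T^2$ by
\[
\Phi(\varphi)(y,t)=\beta_t\Big(\sum_m\varphi_m(Ky)W_{Km}\Big),
\]
and extend $\Phi$ to forms by $\dd Y\mapsto K\dd y$ and $\dd s\mapsto K\dd t$. The \emph{seminorms} of $\varphi$ are the supremum norms of its derivatives with respect to $Y$, $s$ and $\delta$. The \emph{rescaled seminorms} of an equivariant form are the supremum norms of its components, and of their derivatives, in the coordinates $(Ky,Kt)$.

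\begin{lma}\label{lma:Phi}
Each rescaled seminorm of $\Phi(\varphi)$ is bounded by finitely many seminorms of $\varphi$, uniformly in $K$. Each rescaled seminorm of
\[
\Phi(\varphi)\Phi(\varphi')-\Phi(\varphi\varphi'),\qquad \Phi(\varphi)^*-\Phi(\varphi^*),\qquad \dd\Phi(\varphi)-\Phi(\dd\varphi),\qquad \tau\Phi(\varphi)-\int_{\T^2}\tau(\varphi)\,\dd s
\]
is bounded by $C/R$ times finitely many seminorms of $\varphi$, and of $\varphi'$ in the first case.
\end{lma}
\begin{proof}
We have
\[
K^{-1}\partial_{y_i}\Phi(\varphi)=\Phi(\partial_{Y_i}\varphi),\qquad K^{-1}\partial_{t_i}\Phi(\varphi)=\Phi(\partial_{s_i}\varphi+K^{-1}\delta_i\varphi).
\]
Together with the rapid decay of the $\varphi_m$, this gives the first assertion and the bound on the third difference. With $m^\perp=(-m_2,m_1)$,
\[
\varphi_mW_{Km}\,\varphi'_{m'}W_{Km'}=e^{\pi iK^2\theta(m_1m_2'-m_2m_1')}\,\varphi_m\,\beta_{K\theta m^\perp}(\varphi'_{m'})\,W_{K(m+m')} .
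\]
The phase is $1+O(|m||m'|/R)$, and $\|\beta_{K\theta m^\perp}(b)-b\|\leq C|m|\,\|\delta b\|/R$. Summing over $m$ and $m'$ bounds the first difference. The second is treated by the same commutation rule. The last follows from $|\tau(bW_{Km})|\leq C\|\delta b\|/K$ for $m\neq0$.
\end{proof}

\section{Construction of instantons on $M_\theta$}\label{sec:constr}

We now fix an arbitrary pair $(e,A)$ satisfying (H), and modify it until Theorem~\ref{thm:pert} applies. The modification depends on a large admissible integer $Q$ through
\[
\eta=Q^{-\kappa},\qquad \lambda=Q^{-5},\qquad h=Q^{-7},\qquad R=Q^D,
\]
and on the integer $K$ given by Lemma~\ref{lma:K}. Here $\eta$ is the distance kept from the non-free orbits, $\lambda$ is the size of the instantons relative to the period $1/K$, and $h$ is the spacing of the orbits along which they are inserted.

Constants $C$ and $c$ depend only on $M$, $\theta$ and $(e,A)$, and never on $\kappa$, $D$ or $Q$. We write $a\lesssim b$ for $a\leq C\eta^{-C}b$. We write $u\approx v$ if each rescaled seminorm of $u-v$ is at most $CQ^C/R$; only finitely many seminorms will matter. The number $\kappa>0$ is fixed so small that the factors $\eta^{-C-2}$ which occur are at most $Q^{1/2}$. The integer $D$ is then fixed so large that the errors $Q^C/R$ which occur are at most $Q^{-100}$. Finally $Q\to\infty$.

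\subsection{The approximate solution}

Let $\Sigma\subset M$ be the set of points with nontrivial stabilizer. By the slice theorem, the action is modelled near $\Sigma$ on the standard actions on $\C^2$, on $S^1\times\R\times\C$, or on $(\T^2\times\C)/\Z_p$ with $\Z_p$ rotating $\C$ faithfully. From these models, the $\eta$-neighbourhood of $\Sigma$ has volume at most $C\eta^2$, and
\begin{equation}\label{eq:orbits}
\dist(x,tx)\geq c\,\dist(t,0)\dist(x,\Sigma).
\end{equation}
(If $\Sigma$ is empty, put $\dist(x,\Sigma)=1$.)

Choose a maximal family of orbits $\T^2x$ at distance at least $\eta$ from $\Sigma$ and at least $h$ from one another. Around each we use the coordinates $(y,t)\mapsto t\exp_xy$, where $y$ lies in the normal plane, oriented so that the chart is positive. By \eqref{eq:orbits} and the inverse function theorem, these are coordinates on the \emph{cell} $|y|<2h$. There $|y|$ is the distance to the orbit, and the coefficients of the metric, of its inverse, and their derivatives are $\lesssim1$. The cells cover the complement of the $\eta$-neighbourhood of $\Sigma$. Comparing volumes shows that they do so with multiplicity $\lesssim1$, and that their number is $\lesssim h^{-2}$. The \emph{tube} of a cell is the set $K|y|<2J+2$. The tubes are disjoint.

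Fix a cell. We first build a model on $\R^2\times\T^2$, with coordinates $X=(Y,s)$ and the flat metric $g_x$ whose coefficients are those of $M$ at $x$. Write $e_x=e(x)$, and let $\pi_j$ be given by Lemma~\ref{lma:units}, with $f_j=\pi_j(e_{11})$. By adding two copies of $f_j$ in new summands, extend $\pi_j$ to a $*$-homomorphism $M_4(\C)\to M_{3n}(B^\infty)$ such that $e_x\pi_j(\,\cdot\,)=\pi_j(P_0\,\cdot\,)$.

Put $X_j=(j,0,0,0)$. Let $\chi_j$ be a fixed cut-off function, equal to $1$ for $|X-X_j|\leq1/8$ and supported in $|X-X_j|<1/4$. Choose an oriented linear isometry $T$ from $g_x$ to the Euclidean metric; then $\|T^{\pm1}\|\lesssim1$. On the ball $|X-X_j|<1/4$, let $P_j$, $a_j$ and $\omega_j$ be the pull-backs of $P$, $a$ and $\omega$ by the map $X\mapsto T(X-X_j)/\lambda$. For $|X-X_j|\geq1/16$ we have $P_j=P_0$, and $a_j$ and each of its derivatives is $\lesssim\lambda^3$. The model is
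\[
\hat e=e_x+\sum_j\pi_j(P_j-P_0),\qquad \hat A=\sum_j\chi_j\pi_j(a_j).
\]
Here $\hat e$ is a projection and $\dd\hat e+[\hat A,\hat e]=0$. Each seminorm of $\hat e$ and $\hat A$ is at most $CQ^C$. Both $\hat e-e_x$ and $\hat A$ are supported in $|Y|<J+1$.

We carry the model to the tube. Let $\tilde e$ be the self-adjoint part of $e+\Phi(\hat e-e_x)$, and $\tilde A$ the skew-adjoint part of $A+\Phi(\hat A)$. On the tube $e\approx\Phi(e_x)$ and $A\approx0$. By Lemma~\ref{lma:Phi},
\[
\tilde e\approx\Phi(\hat e),\qquad \tilde A\approx\Phi(\hat A),\qquad \tilde e^2\approx\tilde e,\qquad \dd\tilde e+[\tilde A,\tilde e]\approx0 .
\]
Hence
\[
e'=\tfrac12+(\tilde e-\tfrac12)\big(1+4(\tilde e^2-\tilde e)\big)^{-1/2}
\]
is a projection with $e'\approx\tilde e$. Define $A'$ from $e'$ and $\tilde A$ by \eqref{eq:compress}. Then
\begin{equation}\label{eq:close}
e'\approx\Phi(\hat e),\qquad A'\approx\Phi(\hat A),
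\end{equation}
and $(e',A')=(e,A)$ for $K|y|\geq J+1$. Doing this in every cell gives a pair $(e',A')$ on $M_\theta$, of rank $r$. It satisfies \eqref{eq:scale} with $\ell=K^{-2}$.

\subsection{The curvature}

We check that the new curvature $F'$ is close enough to being self-dual, and find the new characteristic classes.

\begin{prop}\label{prop:curv}
Let $\mu=\eta^{-1/2}$ and $\ell=K^{-2}$. There is a continuous invariant function $w\geq\|(F')^0_-\|$ with
\[
\|G_\mu w\|_\infty+\ell^2\|w\|_\infty\leq C/\mu .
\]
The difference $k(e')-k(e)$ is an integer, and is at least $cK^2$. The difference $c_1(e')-c_1(e)$ is a multiple of the Poincar\'e dual of an orbit, with a coefficient that tends to $0$ as $Q\to\infty$.
\end{prop}
\begin{proof}
By \eqref{eq:close}, $F'\approx\Phi(\hat F)$ on a tube, where $\hat F$ is the curvature of the model. The antiself-dual part of $\hat F$ for $g_x$ vanishes wherever the $\chi_j$ are locally constant, and all its seminorms are $\lesssim\lambda^3$. In the rescaled coordinates the metric of $M$ is conformal to $g_x+O(\eta^{-C}/K)$. Returning to the original scale, we obtain $\|F'_-\|\lesssim\lambda^3K^2$ on the tubes. Where $(e',A')=(e,A)$ it is at most $C$. So we can take $w=C+w_1$, with $w_1\lesssim\lambda^3K^2$ supported in the tubes.

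On functions, the kernel of $G_\mu$ is at most $C\dist^{-2}$. By \eqref{eq:orbits}, a ball of radius $\rho$ meets a tube in a volume $\lesssim\min(\rho^4,\rho^2K^{-2})$. The integral of the kernel over a tube is therefore $\lesssim K^{-2}\log K$, and
\[
\|G_\mu w_1\|_\infty\lesssim h^{-2}\lambda^3\log K=Q^{-1}\log K .
\]
As $\log K\leq8D\log Q$, the first assertion follows.

By the last bound in Lemma~\ref{lma:Phi}, each tube changes the charge by $K^2\big(8\sum_j\tau(f_j)+o(1)\big)$. This change is an integer by Lemma~\ref{lma:integer}. The closed form $\tau(F')-\tau(F)$ is supported in the tubes. In each it represents the dual of the orbit, multiplied by its integral over a normal disc. That integral is $O(Q^C/R)$, because $\tau(\hat F)=0$. All orbits are homologous, and there are $\lesssim Q^{14}$ tubes.
\end{proof}

\subsection{The spectral gap}

An endomorphism of small energy must almost commute with the matrices in which the instantons have been inserted. By Lemma~\ref{lma:units} it is then almost central. The next proposition makes this precise.

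\begin{prop}\label{prop:gap}
One has $\Lambda(e',A')\geq c/\eta$.
\end{prop}
\begin{proof}
Let $u$ be a smooth trace-free endomorphism for the pair $(e',A')$. In a cell we write $u(y)=u(y,0)$, and put
\[
I=\int_{|y|<2h}\big(|u|^2+|\nabla u|^2\big)\,\dd y .
\]
The main point is the inequality
\begin{equation}\label{eq:cell}
\int_{|y|<2h}|u|^2\,\dd y\lesssim Q^{-2}I .
\end{equation}

\emph{Step 1: averages.} Fix a smooth function $\psi(Y)$ of integral one, supported in $J+1<|Y|<2J+2$. Put $\bar u=\int\psi(Y)u(Y/K)\,\dd Y$. Let $u^\flat$ be the mean of $u(y)$ over the annulus $h/8<|y|<h/4$, and let $u^\sharp=e_xu^\flat e_x$.

For $(J+1)/K<|y|<h/4$ the pair is $(e,A)$, so that $|\partial_yu|+|\delta u|\lesssim|u|+|\nabla u|$ there. Comparing the means over successive dyadic annuli by the Poincar\'e inequality in the plane, we find
\begin{equation}\label{eq:av1}
|\bar u-u^\flat|\lesssim(I\log K)^{1/2}.
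\end{equation}
On the whole cell we have Kato's inequality $|\dd|u||\leq|\nabla u|$. The same comparison, applied to the function $|u|$, gives
\begin{equation}\label{eq:av2}
\int_{|Y|<2J+2}|u(Y/K)|^2\,\dd Y\lesssim(h^{-2}+\log K)I\lesssim h^{-2}I .
\end{equation}
By the Cauchy--Schwarz inequality, and since $\|e(y)-e_x\|\leq Ch$,
\begin{equation}\label{eq:av3}
|u^\sharp|+|\delta u^\sharp|\lesssim h^{-1}I^{1/2},\qquad |u^\flat-u^\sharp|\lesssim I^{1/2}.
\end{equation}

\emph{Step 2: test forms.} Fix $j$ and a Pauli matrix $\sigma$. Let $v\in M_n(B^\infty)$ be a combination of the $W_m$ with $|m|\leq Q^2$, normalized by $|v|=1$. Put $z=[\pi_j(\sigma),e_xve_x]$. Then $|z|\leq2$, and each seminorm of $z$ is at most $CQ^C$.

Let $f=f_j$, $p=e_x-\pi_j(P_0)$ and $\cB=\cB_x$. Over the $j$-th ball, the endomorphism bundle of $\hat e$, with the connection defined by $\pi_j(a_j)$, is
\[
(\End V\otimes f\cB f)\oplus(V\otimes f\cB p)\oplus(V^*\otimes p\cB f)\oplus p\cB p .
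\]
The commutator $z$ has no component in $1\otimes f\cB f$ or in $p\cB p$. We apply Lemma~\ref{lma:neutral}(iii) to its other components and rescale. This gives a three-form $\zeta$ on the ball, covariantly closed for $\pi_j(a_j)$, such that
\[
|\zeta|\lesssim(\lambda+|X-X_j|)^{-3},\qquad\text{and}\qquad |\zeta-\omega_jz|\lesssim\lambda^3\ \text{ for }|X-X_j|\geq1/16 .
\]

The scalar form $\dd\chi_j\wedge\omega_j+\psi\,\dd Y\dd s$ has integral zero. It is supported in a fixed compact subset of the connected open set obtained from $|Y|<2J+2$ by removing the closed balls $|X-X_i|\leq1/16$. It is therefore equal to $\dd\varpi$, where $\varpi$ has compact support in that open set, and $\varpi$ and each of its derivatives is $\lesssim1$. On the support of $\varpi$ the form $\hat A$ is $\lesssim\lambda^3$. So the three-form $\xi=\varpi z-\chi_j\zeta$ has compact support in $|Y|<2J+2$ and satisfies
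\[
\dd_{\hat A}\xi=\psi z\,\dd Y\dd s+\xi',\qquad |\xi'|\lesssim\lambda^3,\qquad \int|\xi|^2\,\dd Y\dd s\lesssim\lambda^{-2}.
\]
Each seminorm of $\xi$ and $\xi'$ is at most $CQ^C$.

By Stokes' theorem,
\[
\int\tau\big(u\,\dd_{A'}\Phi(\xi)\big)=-\int\tau\big(\dd_{A'}u\wedge\Phi(\xi)\big).
\]
We evaluate both sides in the rescaled coordinates. The integrands do not depend on $t$, so it suffices to integrate over $Y$. By \eqref{eq:close} and Lemma~\ref{lma:Phi}, $\dd_{A'}\Phi(\xi)\approx\Phi(\dd_{\hat A}\xi)$, and $\Phi$ preserves the integrals of $|\xi|^2$ and $|\xi'|^2$ up to $O(Q^C/R)$. Moreover $\Phi(\psi z)=\psi\,\beta_t(z)$, and the Dirichlet integral in two variables is scale invariant. Using \eqref{eq:av2}, we conclude that
\[
|\tau(\bar uz)|\lesssim(\lambda^{-1}+\lambda^3h^{-1})I^{1/2}\lesssim Q^5I^{1/2}.
\]

\emph{Step 3: proof of \eqref{eq:cell}.} By \eqref{eq:av1} the last bound also holds for $\tau(u^\flat z)=\tau([u^\sharp,\pi_j(\sigma)]v)$. Thus the Fourier components of $[u^\sharp,\pi_j(\sigma)]$ with $|m|\leq Q^2$ have total norm $\lesssim Q^5I^{1/2}$. By \eqref{eq:av3}, the remaining ones have total norm $\lesssim Q^{-2}h^{-1}I^{1/2}=Q^5I^{1/2}$. Hence $\com(u^\sharp)\lesssim Q^5I^{1/2}$. Since $\tr u^\flat=0$, Lemma~\ref{lma:units} and \eqref{eq:av3} give
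\[
|u^\flat|\lesssim(Q^6+Q^{-1}h^{-1}+1)I^{1/2}\lesssim Q^6I^{1/2}.
\]
By the Poincar\'e inequality, the integral of $|u|^2$ over the annulus $h/8<|y|<h/4$ is $\lesssim h^2|u^\flat|^2+h^2I\lesssim Q^{-2}I$. The Poincar\'e inequality for $|u|$ on the disc $|y|<2h$ now yields \eqref{eq:cell}.

\emph{Step 4: summation.} On each cell, $\Lambda^2_-$ has an invariant orthonormal frame with connection coefficients $\lesssim1$. Applying \eqref{eq:cell} to components, we see that it holds for every smooth trace-free $u\in\fC$. We sum over the cells. On the $\eta$-neighbourhood of $\Sigma$ we use the H\"older inequality and the Sobolev inequality for the function $|u|$, which bound the integral of $|u|^2$ by $C\eta(\|u\|_2^2+\|\nabla u\|_2^2)$. Altogether
\[
\|u\|_2^2\leq(C\eta^{-C}Q^{-2}+C\eta)\big(\|u\|_2^2+\|\nabla u\|_2^2\big)\leq C\eta\big(\|u\|_2^2+\|\nabla u\|_2^2\big),
\]
which proves the proposition.
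\end{proof}

\subsection{The existence theorem}

It remains to put the pieces together.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented Riemannian four-manifold with an effective isometric action of $\T^2$. Let $(e,A)$ be any pair on $M_\theta$ satisfying {\rm(H)}, and let $\epsilon>0$. There is a regular instanton $(e',A'')$ on $M_\theta$, of the same rank, with the following properties.
\begin{itemize}
\item[(i)] The difference $k(e')-k(e)$ is an integer larger than $1/\epsilon$.
\item[(ii)] The difference $c_1(e')-c_1(e)$ is $t$ times the Poincar\'e dual of an orbit, with $|t|<\epsilon$. In particular, it vanishes if the orbits are null-homologous over $\R$.
\item[(iii)] The gap $\Lambda(e',A'')$ is larger than $1/\epsilon$.
\item[(iv)] Outside an invariant set of volume less than $\epsilon$, one has $e'=e$, and the trace-free part of $A''-A$ has $L^2$ norm less than $\epsilon$.
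\end{itemize}
\end{thm}
\begin{proof}
We apply Theorem~\ref{thm:pert} to $(e',A')$ with $\ell=K^{-2}$, $\mu=\eta^{-1/2}=Q^{\kappa/2}$, and a fixed integer $\nu>128D/\kappa$. Since $K\leq Q^{8D}$, we have $\ell^{-4/\nu}=o(\mu)$. By Proposition~\ref{prop:gap} the gap is at least $c\mu^2$, so the first condition in \eqref{eq:hyp} holds for large $Q$. By Proposition~\ref{prop:curv}, $\varepsilon\leq C/\mu$, while $|\log\ell|\leq16D\log Q$. So the second condition holds as well.

We obtain a correction $b$ with $\|b\|_2\to0$, such that the gap of $A'+b$ is at least $c/2\eta$. Lemma~\ref{lma:central} turns $A'+b$ into an instanton $A''$ with the same gap, which is regular for large $Q$. Properties (i) and (ii) are in Proposition~\ref{prop:curv}. For (iv), the tubes have total volume $\lesssim h^{-2}K^{-2}$.
\end{proof}

\begin{rem}\label{rem:proj}
In general the first Chern class must move, and the scalar term in the instanton equation is needed. Let $M=\T^2\times\T^2$, with the action on the second factor, and let $\theta$ be irrational. By \eqref{eq:elliott}, $c_1(e)\neq0$ whenever $k(e)\neq0$, and only countably many classes $c_1(e)$ occur. For a generic flat metric none of the nonzero ones is self-dual. Every solution of $*F=F$ is then flat.
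\end{rem}

\section{Instantons of every large charge}\label{sec:all}

The charges produced so far depend on the arithmetic of $\theta$. When there are orbits of lower dimension, the gaps between them can be filled, because a single basic instanton can be inserted near a circle orbit.

\begin{thm}\label{thm:all}
Suppose that the action on $M$ is not locally free, and that $e$ satisfies {\rm(H)}. For every sufficiently large integer $m$ there is a regular instanton on a module over $C^\infty(M_\theta)$ with the rank and the first Chern class of $e$, and with charge $k(e)+m$.
\end{thm}
\begin{proof}
The orbits are null-homologous, since each is homotopic to one of lower dimension. By Theorem~\ref{thm:main} we may assume that $(e,A)$ is an instanton with gap at least $2^{85}\mu_0$. We shall raise its charge by an arbitrary integer $m\geq1$. Constants may now depend on $(e,A)$ and $m$.

By the local models, there is a one-parameter family of orbits whose stabilizer is a circle $H$. After a change of basis in $SL_2(\Z)$, which preserves $\theta$, we have $H=\{0\}\times\T$. Choose $m$ of these orbits. We describe the modification near one of them, through a point $x$.

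\emph{A local homomorphism.} Let $\sigma_s$ be the pull-back by $(s,0)\in\T^2$. If the forms $f$ and $g$ have $H$-weights $a$ and $b$, then
\[
L_\theta(f)L_\theta(g)=L_\theta\big(\sigma_{b\theta/2}f\wedge\sigma_{-a\theta/2}g\big).
\]
Since $\theta\notin\Z$, a small ball around $x$ is disjoint from its translates by $(\pm\theta,0)$. Consider matrices $f=(f_{ij})_{i,j=0,1}$ of forms supported in this ball, with $f_{ij}$ of $H$-weight $i-j$, and put
\[
\Psi(f)=\sum_{i,j}L_\theta\big(\sigma_{-(i+j)\theta/2}f_{ij}\big).
\]
In the product of the terms coming from $f_{ij}$ and $g_{kl}$, the two factors are translated by amounts differing by $(k-j)\theta$. The product therefore vanishes unless $j=k$, and in that case both are translated by $-(i+l)\theta/2$. So $\Psi$ is a $*$-homomorphism. It commutes with $\dd$ and with the Hodge operator, and $\int\tau\Psi(f)=\int\Tr f$ for four-forms. Furthermore, the norm of $\Psi(f)$ at a point is at most $C$ times the supremum of $|f|$ on the orbit of that point. Indeed, each term is a unitary $W_{(0,i-j)}$ multiplied by an element of the commutative algebra generated by $W_{(1,0)}$.

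\emph{The insertion.} Take normal coordinates $(z,z')\in\C^2$ at $x$ in which $z$ has $H$-weight $1$ and $z'$ is invariant. Let $\chi$ equal $1$ on $[0,1]$ and vanish on $[2,\infty)$. For small $\lambda$ put $|Z|^2=|z|^2+|z'|^2$, $\tilde\lambda=\lambda\chi(|Z|/\sqrt\lambda)$ and
\[
Z=\begin{pmatrix}z'&-\bar z\\ z&\bar z'\end{pmatrix},\qquad
P=\frac1{|Z|^2+\tilde\lambda^2}\begin{pmatrix}|Z|^2&\tilde\lambda Z\\ \tilde\lambda Z^*&\tilde\lambda^2\end{pmatrix}.
\]
For $|Z|\leq\sqrt\lambda$ this is the projection of the basic instanton of size $\lambda$. Replacing $z'$ by $\bar z'$ if necessary, its curvature is self-dual there for the Euclidean metric, and its charge is $1$. For $|Z|\geq2\sqrt\lambda$ it equals $P_0$. One has $|\dd P|\leq C\lambda/(\lambda^2+|Z|^2)$. The metric of $M$ is Euclidean up to $O(|Z|^2)$, so $(P\,\dd P\,\dd P)_-$ is bounded uniformly in $\lambda$. We can apply $\Psi$ to each of the four blocks of $P-P_0$.

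The projection $e(x)$ is $H$-invariant, so it is a matrix of smooth functions of $W_{(1,0)}$. Complex vector bundles over a circle are trivial, hence $e(x)$ has a unit section. Extending it equivariantly, projecting and normalizing, we get a column $v=ev$ with $v^*v=1$ near the orbit. With the isometry $\iota=\diag(v,1)$, define
\[
e'=(e\oplus0)+\iota\,\Psi(P-P_0)\,\iota^* .
\]
This is a projection. We do the same at each of the $m$ orbits, and define $A'$ from $\tilde A=A\oplus0$ by \eqref{eq:compress}. The rank is unchanged. So is $c_1$, because $H^2_c(S^1\times\R^3)=0$. Computing with a connection for which $\iota$ is parallel near the orbits, we find $k(e')=k(e)+m$.

\emph{The estimates.} The pair $(e',A')$ satisfies \eqref{eq:scale} with $\ell=c\lambda$. Let $\rho$ be the distance to the union of the $m$ orbits. We have $De'=\iota\Psi(\dd P)\iota^*+O(1)$. The formula for the curvature after \eqref{eq:compress} then shows that $\|(F')^0_-\|\leq w$, where $w\leq C\lambda/(\lambda^2+\rho^2)$ is supported in $\rho\leq3\sqrt\lambda$. The orbits have codimension three, so $\|w\|_{L^{5/2}}\leq C\lambda^{1/5}$. The Green kernel is bounded in $L^{5/3}$. With $\mu=\mu_0$, we get $\varepsilon\leq C\lambda^{1/5}$.

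Let $\phi$ be an invariant cut-off function which vanishes for $\rho\leq2\sqrt\lambda$, equals $1$ for $\rho\geq\lambda^{1/4}$, and satisfies $|\dd\phi|\leq C/(\rho|\log\lambda|)$. By Hardy's inequality in codimension three, applied to $|u|$,
\[
\|(1-\phi)u\|_2+\|\dd\phi\otimes u\|_2\leq o(1)\big(\|u\|_2+\|\nabla u\|_2\big)\qquad\text{as }\lambda\to0 .
\]
If $u$ is trace-free for $(e',A')$, then $\phi u$ is trace-free for $(e,A)$. Hence $\Lambda(e',A')\geq2^{84}\mu_0$ for small $\lambda$.

Take $\nu=\lceil\frac1{20}\log_2\ell^{-1}\rceil$. Then $\ell^{-4/\nu}\leq2^{80}$ and $4^\nu\leq4\ell^{-1/10}$, so that both conditions in \eqref{eq:hyp} hold for small $\lambda$. Theorem~\ref{thm:pert} and Lemma~\ref{lma:central} give a regular instanton on $e'$.
\end{proof}

Starting from a free module, we obtain solutions of the self-duality equations exactly as they are posed in \cite{LS07}.

\begin{corl}
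Suppose that the action on $M$ is not locally free, as is the case whenever the Euler characteristic of $M$ is nonzero. Let $r$ be an integer, with $r\geq1$ if $\theta$ is irrational and $r\geq2$ if $\theta\in\mathbb Q\setminus\Z$. For every sufficiently large integer $k$ there is a finite projective module over $C^\infty(M_\theta)$, of rank $r$ and charge $k$, with an irreducible and unobstructed connection satisfying $*F=F$.
\end{corl}

Reversing the orientation gives the corresponding results for antiself-dual connections. The method does not determine the least charge for which instantons exist.

\appendix
\section{Elliptic estimates and the Chern character}

We first prove the linear estimates of Section~\ref{sec:gauge}.

\begin{proof}[Proof of Lemma~\ref{lma:elliptic}]
We work with sections of $(\C\oplus\Lambda^2_{-,\C})\otimes M_n(B)$. The restriction to the corner defined by $e$ is harmless, since $e$ is parallel. The Laplacian $\Delta_0=\partial^*\partial$ does not act on the factor $M_n(B)$. By applying linear functionals, the classical Schauder and gradient estimates for $\Delta_0$ hold for such sections, with the same constants. Likewise $s+\Delta_0$ is inverted by its classical kernel.

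There is a maximum principle. Let $u$ be self-adjoint and $C^2$, with $(s+\Delta)u\geq0$. Choose a point $x$, and a state $\varphi$ of the fibre at $x$, for which $\varphi(u(x))$ is as small as possible. Extend $\varphi$ by parallel transport along the geodesics from $x$. The function $\varphi(u)$ has a local minimum at $x$, so $\varphi(\Delta u)\leq0$ there, and hence $s\varphi(u(x))\geq0$. Thus $u\geq0$.

It follows that $s\|u\|_\infty\leq\|(s+\Delta)u\|_\infty$ for self-adjoint $u$, whatever the form $A$. The Schauder estimates and the method of continuity, along the forms $tA$ with $0\leq t\leq1$, show that $s+\Delta$ is invertible, with the stated regularity. The inverse preserves equivariance by uniqueness. The map $sG_s$ is positive and unital, so it has norm one. This proves (a).

For (b), we use the classical estimate $\|\partial u\|_\infty\leq C(\rho^{-1}\|u\|_\infty+\rho\|\Delta_0u\|_\infty)$, valid for $\rho\leq1$. By \eqref{eq:scale},
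\[
\|\Delta_0u-\Delta u\|_\infty\leq C\ell^{-1}\|\partial u\|_\infty+C\ell^{-2}\|u\|_\infty .
\]
Taking $\rho$ to be a small multiple of $\ell$ allows us to absorb the first term on the right.

For (c), let $b$ be a matrix over $B^\infty$. A smooth Fourier cut-off at $|m|\leq\varrho$ changes $b$ by at most $C\varrho^{-1}\|\delta b\|$. By the Cauchy--Schwarz inequality, what remains has norm at most $C\varrho|b|$. By equivariance, $\|\delta u(x)\|\leq C(\|u\|_\infty+\|\partial u\|_\infty)$. Therefore
\[
\|u(x)\|\leq C\varrho|u(x)|+C\varrho^{-1}(\|u\|_\infty+\|\partial u\|_\infty).
\]
Now average over the ball of radius $1/\varrho$ around a point at which $\|u(x)\|$ is largest.
\end{proof}

Next, let $M=\T^2\times\T^2$, with coordinates $(y,t)$ and the action on the second factor. Then $M_\theta$ is a noncommutative four-torus. Elliott's theorem \cite{El84} states that the Chern character of any projection is obtained from an integral class by the exponential of the contraction with the deformation bivector. In degrees four and two, this gives
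\begin{equation}\label{eq:elliott}
k(e)\in\Z,\qquad c_1(e)\in H^2(M;\Z)\pm k(e)\,\theta\,[\dd y_1\wedge\dd y_2].
\end{equation}

\begin{lma}\label{lma:integer}
On any $M_\theta$, modifying a pair inside a tube changes the charge by an integer.
\end{lma}
\begin{proof}
Identify a slightly larger tube with $U\times\T^2$, where $U$ is a disc in a two-torus. Pull the original pair back by a smooth map from that torus to $U$ which is the identity near the smaller disc. This extends the pair to the noncommutative four-torus, and the same modification can be made there. The change of charge is an integral over the tube, so it is the same in both spaces. It is an integer by \eqref{eq:elliott}.
\end{proof}

\end{document}
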